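\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\Lbar}{\overline{\mathcal{L}}}
\newcommand{\htilde}{\widetilde{h}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Heights and orbit segments for H\'enon maps]
{Heights and orbit segments for one-parameter families of H\'enon maps}
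\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsia and Kawaguchi proved that, in a family of H\'enon maps over the affine
line, the normalized canonical height of a marked point comes from a
semipositive adelic metric on $\OO_{\PP^1}(1)$. We give a short
self-contained proof, over number fields and over function fields of any
characteristic. It rests on one elementary estimate for the size of the orbit
segment $H^{-n}(P), \ldots, H^{n}(P)$.
\end{abstract}

\maketitle

\section*{Introduction}

In this note, we give a short proof of a theorem of Hsia and Kawaguchi
\cite{HK} on the variation of canonical heights. Throughout, $K$ is either a
number field or the function field of an integral projective variety $B$,
regular in codimension one, over an arbitrary field. A one-parameter family of
H\'enon maps over $K$ is given by
\begin{equation}
\label{eqn:family}
  \bfH(x, y) = \bigl(\delta y + x^d + c_1(t) x^{d-1} + \cdots + c_d(t),\; x\bigr),
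\end{equation}
with $d \geq 2$, $\delta \in K \setminus \{0\}$ and
$c_1, \ldots, c_d \in K[t]$. We fix such a family and a point
$\bfP \in \Aff^2(K[t])$, and write $H_\tau$ and $P_\tau$ for their
specializations at $t = \tau$.

A H\'enon map $H$ of degree $d$ over a valued field has the Green function
\begin{equation}
\label{eqn:Green}
  G_H(P) := \max_{\pm}\; \lim_{n \to \infty} \frac{1}{d^n} \log^+ \norm{H^{\pm n}(P)}.
\end{equation}
Summing Green functions over all places gives the canonical heights
$\htilde_{H_\tau}(P_\tau)$ for $\tau \in \overline{K}$, and also the canonical
height $\htilde_{\bfH}(\bfP)$ over $K(t)$ (see \S~\ref{subsec:heights}). They
are related as follows.

\begin{MainTheorem}[{Hsia--Kawaguchi \cite[Theorem~A]{HK}}]
\label{thm:A}
Suppose that $\htilde_{\bfH}(\bfP) \neq 0$. Then $\OO_{\PP^1}(1)$ underlies a
semipositive adelically metrized line bundle $\Lbar_{\bfP}$ whose height
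function satisfies
\[
  \htilde_{H_\tau}(P_\tau) = \htilde_{\bfH}(\bfP)\, h_{\Lbar_{\bfP}}(\tau)
  \qquad \text{for all } \tau \in \Aff^1(\overline{K}).
\]
\end{MainTheorem}

The model for Theorem~\ref{thm:A} is the case of elliptic surfaces. There
Tate~\cite{Tate} showed that the N\'eron--Tate height along a section is a
Weil height on the base up to a bounded error, and DeMarco--Mavraki~\cite{DM}
showed that it comes from a semipositive adelic metric.
Favre--Gauthier~\cite{FG} proved the analogue for families of polynomials in
one variable. For H\'enon maps, the version with a bounded error is due to
Ingram~\cite{Ing}, who works with the sum of the forward and backward heights.
Lee~\cite{Lee}, building on Kawaguchi~\cite{Ka}, constructed the adelic metric
of a single map. More recently, Y.~Zhang~\cite{YgZ} proved equidistribution
theorems for families of H\'enon maps over curves using the quasi-projective
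theory of Yuan--Zhang~\cite{YZ}. That theory does not require the metrics to
extend continuously over the missing points of the base, whereas
Theorem~\ref{thm:A} asserts such an extension.

\subsection{The earlier proof}
In \cite{HK}, the metric is a limit of pull-backs by the maps
$\tau \mapsto (H_\tau^n(P_\tau), H_\tau^{-n}(P_\tau))$, whose degrees are
first found by an induction. Following Ghioca--Hsia--Tucker~\cite{GHT},
uniform convergence is then proved region by region. On a large disk of
parameters, it uses a covering of the plane by a forward invariant set and a
backward invariant set, as in \cite{Ka}. Outside the disk, it uses further
inductions, with cases according to whether the degrees grow in one time
direction or in both. At $\tau = \infty$, it uses a computation of leading
coefficients.

\subsection{Orbit segments}
We keep the whole orbit segment instead of its two ends, and put
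\begin{equation}
\label{eqn:Mn}
  M_n := \max\bigl\{1,\ \norm{H^k(P)} \;\bigm|\; -n \leq k \leq n \bigr\}.
\end{equation}
If a point $Q$ is large, then one of $H(Q)$ and $H^{-1}(Q)$ has size about
$\norm{Q}^d$. The invariant sets are needed to decide which one. For $M_n$ this
does not matter, because both neighbors of any point of a segment lie in the
next segment. Moreover, $M_n$ is nondecreasing, so once it dominates the
coefficients of $H$ it does so forever. The triangle inequality therefore gives
$M_{n+1} \asymp M_n^d$ directly, with explicit constants
(Proposition~\ref{prop:key}).

This one estimate replaces all the steps listed above. Over $K(t)$ it gives the
degrees. At each place of $K$ it gives uniform convergence on the whole
parameter line, and at almost all places it shows that the metrics are the
standard one.

The other ingredients are known. The joint use of $H$ and $H^{-1}$ in height
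estimates goes back to Silverman~\cite{Sil}, and the fact about a large point
$Q$ appears in \cite{Ka}, \cite{Lee} and \cite[\S~2.2]{HK}. The telescoping
sum is Tate's (see \cite{CS, Zh}). The passage from uniform convergence to
semipositivity is the usual one, as in \cite{Zh} and \cite[\S~3]{HK}. From
these papers we assume only definitions.

\medskip
Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:valued}
contains the estimate for orbit segments, and Section~\ref{sec:global} deduces
Theorem~\ref{thm:A}. Section~\ref{sec:local} records two by-products of the
proof.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and terminology}
We write $M_K$ for the set of places of $K$ and $n_v$ for the weights in the
product formula. In the function field case, the places are the prime divisors
of $B$, weighted by their degrees for a fixed ample class. In the number field
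case, we put $B := \Spec(O_K)$. For $v \in M_K$, let $\KK_v$ be the completed
algebraic closure of the completion $K_v$. The norm $\norm{\cdot}$ of a vector
is the largest absolute value of its entries, and
$\log^+ r := \log\max\{1, r\}$. We will use the following standard fact.

\begin{Lemma}
\label{lem:poly}
Let $u_1, \ldots, u_r \in K[t]$ and
$s := \max\{0, \deg u_1, \ldots, \deg u_r\}$. For each $v \in M_K$, the
function
\[
  \tau \longmapsto \log^+\norm{(u_1(\tau), \ldots, u_r(\tau))}_v - s \log^+|\tau|_v
\]
is bounded on $\KK_v$. For all but finitely many $v$, it is identically zero.
\end{Lemma}

\begin{proof}
The function is bounded on bounded sets and has a finite limit as
$|\tau|_v \to \infty$, so it is bounded. For all but finitely many $v$, the
place $v$ is nonarchimedean and all nonzero coefficients of the $u_i$ are units
at $v$. Then each nonzero $u_i$ satisfies $|u_i(\tau)|_v \leq 1$ if
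$|\tau|_v \leq 1$, and $|u_i(\tau)|_v = |\tau|_v^{\deg u_i}$ if
$|\tau|_v > 1$.
\end{proof}

\subsection{Green functions and canonical heights}
\label{subsec:heights}
The limits in \eqref{eqn:Green} exist over any valued field. Indeed,
$H^{\pm 1}$ are polynomial maps of degree $d$, so
$a_n := \log^+\norm{H^{\pm n}(P)}$ satisfies $a_{n+1} \leq d a_n + c$ for some
$c \geq 0$. The nonnegative sequence $(a_n + c)/d^n$ is then nonincreasing.

For $v \in M_K$ and $\tau \in \KK_v$, put
$G_{\bfP, v}(\tau) := G_{H_\tau}(P_\tau)$, computed over $\KK_v$. For
$\tau \in \overline{K}$, the canonical height of $P_\tau$ is
\begin{equation}
\label{eqn:can:height}
  \htilde_{H_\tau}(P_\tau)
  = \frac{1}{[K(\tau):K]} \sum_{v \in M_K} n_v \sum_{\tau'} G_{\bfP, v}(\tau'),
\end{equation}
where $\tau'$ runs over the roots in $\KK_v$, with multiplicity, of the minimal
polynomial of $\tau$ over $K$.

Likewise, $\htilde_{\bfH}(\bfP)$ is the sum over the closed points $w$ of
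$\PP^1_K$, weighted by degree, of the values $G_{\bfH}(\bfP)$ for the absolute
values $\exp(-\ord_w(\cdot))$ on $K(t)$. Since
$\bfH^k(\bfP) \in \Aff^2(K[t])$ for all $k \in \ZZ$, only $w = \infty$
contributes. Thus
\begin{equation}
\label{eqn:ell}
  \ell := \htilde_{\bfH}(\bfP) = G_{\bfH}(\bfP)
  \quad \text{for the absolute value } |u| = \exp(\deg u).
\end{equation}

\subsection{Semipositive adelically metrized line bundles}
\label{subsec:adelic}
We use the definitions of \cite{Zh} in the form given in \cite[\S~1.6]{HK},
for $L = \OO_{\PP^1}(1)$. An \emph{adelic metric} on $L$ is a collection
$\{\norm{\cdot}_v\}_{v \in M_K}$ of continuous, bounded, Galois invariant
metrics on $L$ over $\PP^1(\KK_v)$, all but finitely many of which are induced
by one projective model of a positive power of $L$ over a nonempty open subset
of $B$. It is \emph{semipositive} if there is a sequence of adelic metrics
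$\{\norm{\cdot}'_{n, v}\}_{v \in M_K}$ such that:
\begin{enumerate}
\item[(a)]
$\log(\norm{\cdot}'_{n, v}/\norm{\cdot}_v)$ tends to $0$ uniformly for each
$v$, and is zero for all $v$ outside a finite set independent of $n$;
\item[(b)]
at archimedean places, $\norm{\cdot}'_{n, v}$ is smooth with semipositive
curvature;
\item[(c)]
for each $n$, the nonarchimedean metrics $\norm{\cdot}'_{n, v}$ are all induced
by one relatively nef line bundle, extending a positive power of $L$, on a
projective model of $\PP^1$ over $B$.
\end{enumerate}

Let $X = (X_0, X_1)$ be homogeneous coordinates with $t = X_0/X_1$. The
\emph{standard metric} is given on linear forms $\eta$ by
$\norm{\eta}_{\mathrm{st}, v} = |\eta(X)|_v/\norm{X}_v$. At nonarchimedean
places it is induced by $(\PP^1_B, \OO(1))$. Since $X_1$ has no zero on
$\Aff^1$, the height of $\tau \in \Aff^1(\overline{K})$ with respect to
$\Lbar = (L, \{\norm{\cdot}_v\})$ is
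\begin{equation}
\label{eqn:L:height}
  h_{\Lbar}(\tau)
  = \frac{1}{[K(\tau):K]} \sum_{v \in M_K} n_v \sum_{\tau'}
    \bigl(-\log\norm{X_1}_v(\tau')\bigr),
\end{equation}
with $\tau'$ as in \eqref{eqn:can:height}.

\section{Orbit segments over a valued field}
\label{sec:valued}

Let $\Omega$ be any field with an absolute value $|\cdot|$, and let
\[
  H(x, y) = (\delta y + x^d + c_1 x^{d-1} + \cdots + c_d,\; x)
\]
be a H\'enon map over $\Omega$. We put $R := \max\{1, |c_1|, \ldots, |c_d|\}$
and
\[
  \kappa :=
  \begin{cases}
    (d+2)\max\{|\delta|, |\delta|^{-1}\} & \text{if $|\cdot|$ is archimedean,} \\
    \max\{|\delta|, |\delta|^{-1}\} & \text{otherwise.}
  \end{cases}
\]
Fix $P \in \Aff^2(\Omega)$, and define $1 \leq M_0 \leq M_1 \leq \cdots$ by
\eqref{eqn:Mn}.

\begin{Proposition}
\label{prop:key}
Suppose that $R^d \leq C M_N$ for some $C \geq 1$ and $N \geq 0$. Then
\[
  \left| G_H(P) - \frac{\log M_n}{d^n} \right| \leq \frac{\log(\kappa^d C)}{d^n}
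  \qquad \text{for all } n \geq N.
\]
\end{Proposition}

\begin{proof}
We can write $H^k(P) = (x_k, x_{k-1})$ for $k \in \ZZ$, where
\begin{equation}
\label{eqn:rec}
  x_{k+1} - \delta x_{k-1} = x_k^d + c_1 x_k^{d-1} + \cdots + c_d.
\end{equation}
Thus $M_n = \max\{1, |x_{-n-1}|, \ldots, |x_n|\}$. Solving \eqref{eqn:rec} for
$x_{k+1}$ when $k = n$, and for $x_{k-1}$ when $k = -n-1$, we get
\begin{equation}
\label{eqn:upper}
  M_{n+1} \leq \kappa \max\{M_n^d,\ R M_n^{d-1}\}.
\end{equation}
Solving it for $x_k^d$, for every $k$ with $-n-1 \leq k \leq n$, we get
\begin{equation}
\label{eqn:lower}
  M_n^d \leq \kappa \max\{M_{n+1},\ R M_n^{d-1}\}.
\end{equation}
Both follow from the triangle inequality for a sum of $d+2$ terms.

Let $n \geq N$, so that $R \leq R^d \leq C M_n \leq C M_{n+1}$. Then
\eqref{eqn:upper} gives $M_{n+1} \leq \kappa C M_n^d$. By \eqref{eqn:lower},
either $M_n^d \leq \kappa M_{n+1}$ or $M_n \leq \kappa R$, and each of these
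implies $M_n^d \leq \kappa^d C M_{n+1}$. Hence
\begin{equation}
\label{eqn:step}
  \left| \frac{\log M_{n+1}}{d^{n+1}} - \frac{\log M_n}{d^n} \right|
  \leq \frac{\log(\kappa^d C)}{d^{n+1}}.
\end{equation}
Summing \eqref{eqn:step}, we see that $d^{-n}\log M_n$ has a limit $g$, and
that the asserted inequality holds with $g$ in place of $G_H(P)$.

It remains to check that $g = G_H(P)$. Since
$\log M_n \geq \log^+\norm{H^{\pm n}(P)}$, we have $g \geq G_H(P)$.
Conversely, let $g' > G_H(P)$. Then $\log^+\norm{H^k(P)} \leq g' d^{|k|}$ for
all but finitely many $k \in \ZZ$. As $g' > 0$, this gives
$\log M_n \leq g' d^n$ for all large $n$, and so $g \leq g'$.
\end{proof}

\section{Construction of the metrized line bundle on the parameter space}
\label{sec:global}

We return to the family \eqref{eqn:family} and assume that
$\ell = \htilde_{\bfH}(\bfP) > 0$. Write $\bfH^k(\bfP) = (x_k, x_{k-1})$ with
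$x_k \in K[t]$. For $n \geq 0$, $v \in M_K$ and $\tau \in \KK_v$, put
\begin{align*}
  \ell_n & := \max\{0, \deg x_{-n-1}, \ldots, \deg x_n\}, \\
  M_{n, v}(\tau) & := \max\{1, |x_{-n-1}(\tau)|_v, \ldots, |x_n(\tau)|_v\}.
\end{align*}
Let $m := \max\{0, \deg c_1, \ldots, \deg c_d\}$. Since $\ell > 0$, the
sequence $(\ell_n)$ is unbounded by \eqref{eqn:ell}. We fix $N$ with
$\ell_N \geq dm$.

\subsection{Uniform convergence}

\begin{Proposition}
\label{prop:uniform}
There are a finite set $S \subseteq M_K$, containing the archimedean places,
and constants $\gamma_v \geq 0$ such that the following hold for all
$n \geq N$, $v \in M_K$ and $\tau \in \KK_v$.
\begin{enumerate}
\item[(1)]
$\ell_n = d^n \ell$.
\item[(2)]
$\bigl| G_{\bfP, v}(\tau) - d^{-n}\log M_{n, v}(\tau) \bigr| \leq \gamma_v\, d^{-n}$.
\item[(3)]
If $v \notin S$, then $\log M_{n, v}(\tau) = \ell_n \log^+|\tau|_v$.
\end{enumerate}
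\end{Proposition}

\begin{proof}
(1) Take $\Omega = K(t)$ with $|u| = \exp(\deg u)$. Then $\kappa = 1$,
$\log R = m$ and $\log M_n = \ell_n$. So Proposition~\ref{prop:key} applies
with $C = 1$, and its error term is zero. Now (1) follows from
\eqref{eqn:ell}.

(2) Take $\Omega = \KK_v$, $H = H_\tau$ and $P = P_\tau$, and write $\kappa_v$
and $R_v(\tau)$ for $\kappa$ and $R$. Note that $\kappa_v$ does not depend on
$\tau$. Lemma~\ref{lem:poly} gives
\begin{equation}
\label{eqn:sizes}
\begin{aligned}
  \log R_v(\tau) & = m \log^+|\tau|_v + O(1), \\
  \log M_{N, v}(\tau) & = \ell_N \log^+|\tau|_v + O(1)
\end{aligned}
\end{equation}
on $\KK_v$. Since $dm \leq \ell_N$, there is a constant $C_v \geq 1$ with
$R_v(\tau)^d \leq C_v M_{N, v}(\tau)$ for all $\tau \in \KK_v$.
Proposition~\ref{prop:key} gives (2) with $\gamma_v := \log(\kappa_v^d C_v)$.

(3) Outside a finite set $S$ containing the archimedean places, we have
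$\kappa_v = 1$, and both error terms in \eqref{eqn:sizes} vanish by
Lemma~\ref{lem:poly}. There we take $C_v = 1$, so that $\gamma_v = 0$. By (2),
$d^{-n}\log M_{n, v}(\tau)$ is then independent of $n \geq N$. By
\eqref{eqn:sizes} and (1), its value at $n = N$ is $\ell \log^+|\tau|_v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
For $n \geq N$, the $2n+3$ entries of
\[
  F_n(X) := X_1^{\ell_n} \cdot \bigl(1,\ x_{-n-1}(X_0/X_1),\ \ldots,\ x_n(X_0/X_1)\bigr)
\]
are forms of degree $\ell_n = d^n\ell > 0$ over $K$, with no common zero on
$\PP^1$. They define a morphism $\Psi_n\colon \PP^1 \to \PP^{2n+2}$, an
isomorphism $\Psi_n^*\OO(1) \cong L^{\otimes \ell_n}$, and metrics
\[
  \norm{\eta}_{n, v} := \frac{|\eta(X)|_v}{\norm{F_n(X)}_v^{1/\ell_n}}
\]
on $L = \OO_{\PP^1}(1)$.

\smallskip
{\bf Step 1: the limit metric.}\quad
The function
$\varphi_{n, v} := \log(\norm{\cdot}_{\mathrm{st}, v}/\norm{\cdot}_{n, v})$ is
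continuous and Galois invariant on $\PP^1(\KK_v)$. On the dense subset
$\Aff^1(\KK_v)$ it is given by
\[
  \varphi_{n, v}(\tau) = \frac{\log M_{n, v}(\tau)}{\ell_n} - \log^+|\tau|_v,
\]
so it is bounded by Lemma~\ref{lem:poly}. By
Proposition~\ref{prop:uniform}~(1) and~(2), the sequence $(\varphi_{n, v})_n$
is uniformly Cauchy on $\Aff^1(\KK_v)$, and hence on $\PP^1(\KK_v)$ by
continuity. Its limit $\varphi_v$ is continuous, bounded and Galois invariant,
and
\begin{equation}
\label{eqn:phi}
  \varphi_v(\tau) = \frac{G_{\bfP, v}(\tau)}{\ell} - \log^+|\tau|_v
  \qquad \text{for } \tau \in \KK_v.
\end{equation}
For $v \notin S$, Proposition~\ref{prop:uniform}~(3) gives
$\varphi_{n, v} = \varphi_v = 0$. Thus the metrics
$\norm{\cdot}_v := e^{-\varphi_v}\norm{\cdot}_{\mathrm{st}, v}$ form an adelic
metric, and we put $\Lbar_{\bfP} := (L, \{\norm{\cdot}_v\})$. By
\eqref{eqn:phi}, we have $-\log\norm{X_1}_v = G_{\bfP, v}/\ell$ on
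$\Aff^1(\KK_v)$. Comparing \eqref{eqn:can:height} with \eqref{eqn:L:height}
gives $\htilde_{H_\tau}(P_\tau) = \ell\, h_{\Lbar_{\bfP}}(\tau)$ for all
$\tau \in \Aff^1(\overline{K})$.

\smallskip
{\bf Step 2: semipositivity.}\quad
We check conditions (a)--(c) of \S~\ref{subsec:adelic}. For nonarchimedean $v$,
put $\norm{\cdot}'_{n, v} := \norm{\cdot}_{n, v}$. For archimedean $v$, define
$\norm{\cdot}'_{n, v}$ in the same way, but with the Euclidean norm of
$F_n(X)$. Its $\ell_n$-th power is the pull-back of the Fubini--Study metric by
$\Psi_n$, which gives (b). The change of norm alters the logarithm of the
metric by at most
\[
  \frac{\log(2n+3)}{2 d^n \ell},
\]
which tends to $0$. So Step~1 shows that the $\{\norm{\cdot}'_{n, v}\}$ are
adelic metrics satisfying (a).

For (c), let $\mathscr{X}_n$ be the Zariski closure of the graph of $\Psi_n$
in $\PP^1_B \times_B \PP^{2n+2}_B$. It is projective over $B$, with generic
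fiber $\PP^1$. Let $\mathscr{L}_n$ be the pull-back of $\OO(1)$ from the second
factor. It extends $L^{\otimes \ell_n}$, and it is generated by global sections
extending the entries of $F_n$. In particular, it is relatively nef. At a
nonarchimedean place, it induces the metric for which the largest of the norms
of these sections is $1$ at every point. This is the $\ell_n$-th power of
$\norm{\cdot}_{n, v}$, so (c) holds. \qed

\section{Local properties and compositions: two applications}
\label{sec:local}

The proof also gives the local properties of \cite[Theorem~B]{HK} in our
setting.

\begin{Corollary}
Suppose that $\ell = \htilde_{\bfH}(\bfP) \neq 0$, and let $v \in M_K$.
\begin{enumerate}
\item[(1)]
The number $\ell$ is rational, and $G_{\bfP, v}(\tau) - \ell\log|\tau|_v$ has
a finite limit as $|\tau|_v \to \infty$.
\item[(2)]
Let $\tau \in \KK_v$. If $G_{\bfP, v}(\tau) = 0$, then
$\norm{H_\tau^k(P_\tau)}_v \leq e^{\gamma_v}$ for all $k \in \ZZ$. Otherwise,
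$\norm{(H_\tau^n(P_\tau), H_\tau^{-n}(P_\tau))}_v \to \infty$ as
$n \to \infty$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We have $\ell = \ell_N/d^N$, and the limit in (1) is $\ell\,\varphi_v(\infty)$
by \eqref{eqn:phi}. The first half of (2) follows from
Proposition~\ref{prop:uniform}~(2), and the second from \eqref{eqn:Green}.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:A} holds more generally when $\bfH$ is a composition of maps
of the form \eqref{eqn:family}, with $d$ the product of their degrees. By
induction on the number of factors, there is a $\beta \in K \setminus \{0\}$
such that
\[
  \bfH(x, y) - (x^d, 0) \qquad\text{and}\qquad \bfH^{-1}(x, y) - (0, \beta y^d)
\]
have degree less than $d$ in $(x, y)$. Let the $c_i \in K[t]$ now be all the
coefficients of these two remainders. Each coordinate of a remainder has fewer
than $d^2$ terms, so in the definition of $\kappa$ we replace $\delta$ by
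$\beta$ and $d+2$ by $d^2$. Evaluating at the points $H^k(P)$ with
$|k| \leq n$ then gives \eqref{eqn:upper} and \eqref{eqn:lower}. The rest of
the proof is the same, with the $4n+2$ coordinates of these points in place of
$x_{-n-1}, \ldots, x_n$.
\end{Remark}

\end{document}
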